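\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{REMARK}
\newtheorem{example}[theorem]{EXAMPLE}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hN}{\widehat{\mathcal{N}}}
\newcommand{\Dl}{\mathcal{D}_{\log}}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Char}{Char}

\title[Formal structure of direct image of holonomic $\mathcal{D}$-modules]{Formal structure of direct image of arbitrary holonomic $\mathcal{D}$-modules}
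\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the formal structure, including the Jordan blocks of the formal monodromy, of the direct image of an arbitrary holonomic $\mathcal D$-module by a proper map to a curve. We then give a closed formula for the Jordan blocks, as a sum over the strata of the special fibre. It holds for non resonant modules and for all semisimple algebraic modules. An example shows that no formula of this kind holds without restriction.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a connected complex manifold of dimension $n+1$, let $f:X\to D$ be a non constant proper map to a small disc with coordinate $t$, and let $\cM$ be a holonomic $\cD_X$-module. We study the formal connections
$$\hN^k=\C((t))\otimes(\cH^kf_+\cM)_0.$$
The irreducible formal connections are the $L=\rho_+(e^\alpha\tau^c)$, where $\rho(\tau)=\tau^p=t$, $c\in\C$, and the exponential factor $\alpha\in\tau^{-1}\C[\tau^{-1}]$ is not defined on a smaller ramification (cf. \cite[\S3]{Sa08}). The Turrittin--Levelt theorem gives
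$$\hN^k\simeq\bigoplus_L L\otimes\Big(H^k_L((t)),\ d+N\frac{dt}t\Big),$$
where $H^k_L$ is a finite dimensional vector space and $N$ is nilpotent. The dimensions of the $H^k_L$ determine the Newton polygon, the exponential factors and the characteristic polynomials of the formal monodromy. The Jordan type of $N$ is the remaining invariant.

Roucairol \cite{Ro} treated the projection $D\times\PP\to D$ and the modules $\cM=Ge^{y}$, where $y$ is the coordinate of $\PP$ and $G$ is \emph{regular}. She obtained the exponential factors with their multiplicities and, under a separation assumption $(\ast)$ on the branches of the singular support, the characteristic polynomials. Sabbah \cite[\S4]{Sa08} obtained the Jordan blocks under such an assumption, and Heizinger \cite{He} studied the Stokes structure. For irregular $G$, the complete formal structure is known for the Fourier transform in one variable \cite{Fa,Sa08}. For Fourier transforms in several variables, see \cite{Ta} for exponential factors and \cite{KT} for eigenvalues of the monodromy. Bounds for the slopes of general direct images are given in \cite{Te}. Here we allow any $\cM$, any $f$ and any dimension, and our main concern is the formal monodromy.

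Blowing up above $t=0$ does not change $\hN^k$. So we assume that $f^{-1}(0)=\sum_{i\in J}a_iY_i$ has simple normal crossings, and we call $X_0$ its support. Let $x_i$ be a local equation of $Y_i$, let $\theta_i=x_i\partial_{x_i}$, and let $\Dl\subset\cD_X$ be generated by $\cO_X$ and the vector fields tangent to $X_0$. We fix $L$ and put
$$\cF=\cM[1/f]\otimes f^*L^\vee.$$
After more blow-ups, $\cF$ is \emph{without slopes}: every local section $e$ satisfies, for each $i$, a relation $b(\theta_i)e\in x_i\Dl e$ with a polynomial $b\neq0$ (Lemma \ref{model}). We assume this from now on. Let $V_i^\bullet$ be the decreasing Kashiwara--Malgrange filtration along $Y_i$, for the lexicographic order on $\C$, so that $\theta_i-\beta$ is nilpotent on $\gr_i^\beta$. For $\emptyset\ne I\subset J$, set $Y_I=\bigcap_{i\in I}Y_i$. Our data are the following.
\begin{itemize}
\item $\cE_I=(\prod_{i\in I}\gr_i^0)\cF$: the \emph{residual module} on $Y_I$.
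\item $N_i=\theta_i/a_i$, $i\in I$: commuting nilpotent endomorphisms of $\cE_I$. The subquotients of $\cE_I$ killed by the $N_i$ are canonically holonomic $\cD_{Y_I}$-modules. Thus $\cE_I$ has simple constituents, and a class in the Grothendieck group of holonomic $\cD_X$-modules supported on $X_0$.
\item $\cG$: the image of $\bigcap_iV_i^0\cF$ in $\bigoplus_i\cE_i$. It is a $\Dl$-module which records how the $\cE_i$ are glued.
\end{itemize}

Suppose that $\cF$ is a meromorphic connection which is \emph{good} along a normal crossing divisor $Y\supset X_0$. At each point, after a ramification along $Y$, its completion is then $\bigoplus R_\varphi e^\varphi$, where $R_\varphi$ is regular and $\varphi$ is zero or the quotient of a unit by a non constant monomial. In this case no blow-up is needed, and $\cE_I$ is read off from the decomposition: keep the $\varphi$ which have no pole along any $Y_i$, $i\in I$, restrict them to $Y_I$, keep the part of $R_\varphi$ which is unipotent around these $Y_i$, and take Galois invariants. By Kedlaya \cite{Ke} and Mochizuki \cite{Mo}, every meromorphic connection becomes good after blowing up. Moreover the $\varphi$ can be chosen convergent, and they also give the decomposition at nearby points.

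If $\cM$ is a good connection, we say that an arc $\gamma:(\C,0)\to(X,x)$, with $x\in X_0$ and image not in $Y$, is \emph{critical} for one of the $\varphi$ at $x$ if $(\xi\varphi)\circ\gamma$ is bounded for every vector field $\xi$ tangent to $Y$ with $\xi f=0$. Let $\Sigma$ be the set of the corresponding polar parts of $\varphi\circ\gamma$, viewed as Puiseux series in $t=f\circ\gamma$, together with their conjugates. For a general $\cM$, each simple constituent not supported on $X_0$ is a subquotient of the direct image of a good connection on a resolution of its support. We then let $\Sigma$ be the union of the sets attached to these connections.

\begin{theorem}\label{A}
Let $\cM$ be any holonomic $\cD_X$-module.

$(1)$ The set $\Sigma$ is finite and contains the exponential factors of all the $\hN^k$.

$(2)$ For every $L$ and $k$, there is an isomorphism
$$H^k_L\simeq\mathbb H^{k+n}\big(X_0,\Omega^\bullet_{X/D}(\log X_0)\otimes\cG\big),$$
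under which $N$ is the Gauss--Manin action of $t\partial_t$.
\end{theorem}

Our main aim is a closed formula, which does not involve the gluing. For a holonomic $\cD_X$-module $P$ supported on $X_0$, put $H^k(P)=\mathbb H^{k+n+1}(X,\DR P)$ and
$$\chi_q(P)=\sum_{S\text{ simple}}[P:S]\sum_k(-q)^k\dim H^k(S).$$
This is additive in $P$, and $\chi=\chi_1$ is the Euler characteristic. If $N$ is a nilpotent endomorphism of $P$, with monodromy filtration $W$ centered at $0$, put
$$\langle P,N\rangle=\sum_jq^j\chi_q(\gr_j^WP).$$
For a vector space we use the dimension in place of $\chi_q$. A Jordan block of size $m$ then gives $[m]=q^{m-1}+q^{m-3}+\dots+q^{1-m}$, so $\langle H,N\rangle$ determines the Jordan type. The formula is
\begin{equation}\tag{F}\label{F}
\sum_k(-q)^k\langle H_L^k,N\rangle=\sum_{\emptyset\ne A\subset I\subset J}(-1)^{|I\setminus A|}\Big\langle\cE_I[s]\Big/\prod_{i\in A}(s-N_i),\ s\Big\rangle .
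\end{equation}
We call $\cF$ \emph{non resonant} if $H^k(S)=0$ for all $k\ne0$ and all simple constituents $S$ of the $\cE_i$.

\begin{theorem}\label{B}
$(1)$ Formula \eqref{F} always holds at $q=1$, where it reads $\sum_k(-1)^k\dim H^k_L=\sum_i\chi(\cE_i)$.

$(2)$ If $\cF$ is non resonant, then $H^k_L=0$ for $k\neq0$ and \eqref{F} holds.

$(3)$ The number in $(1)$, and the Jordan type in $(2)$, depend only on the formal completions of $\cM$ at the points of $X_0$.
\end{theorem}

In the algebraic setting, resonance is allowed.

\begin{theorem}\label{C}
Assume that $f$ is the restriction above $D$ of a morphism from a smooth projective variety to a curve, that $t$ is a rational function, and that $\cM[1/f]$ comes from a semisimple algebraic holonomic module. Then \eqref{F} holds for every $L$.
\end{theorem}

Let us make \eqref{F} explicit when $X$ is a surface, as in \cite{Ro}. To a component $Z$ of $X_0$, of genus $g_Z$, we attach the following Laurent polynomials, all Jordan types being those of $N_Z$.
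\begin{itemize}
\item $r_Z$: the Jordan type of a general fibre of $\cE_Z$.
\item $m_{Z,z}=\langle\Phi_z\rangle+\sum_{\kappa>0}(1+\kappa)\langle\cE^\kappa_z\rangle$, for $z\in Z$. Here $\Phi_z$ is the space of vanishing cycles of the formal regular part of $\cE_Z$ at $z$, and $\cE^\kappa_z$ is its formal part of slope $\kappa$, a vector space over the field of Laurent series.
\item $c_Z=\sum_jq^j[\gr_j^W\cE_Z:\cO_Z]$.
\end{itemize}
To a node $z\in Z\cap Z'$, where the residual module is a vector space $U$, we attach
$$w_z=\big\langle U[s]/(s-N_Z)(s-N_{Z'}),s\big\rangle-\langle U,N_Z\rangle-\langle U,N_{Z'}\rangle.$$

\begin{corollary}\label{S}
On a surface, $\cF$ is non resonant if and only if all the $c_Z$ vanish, and the right-hand side of \eqref{F} is
$$\sum_Z\Big((2g_Z-2)r_Z+\sum_{z\in Z}m_{Z,z}+(2-q-q^{-1})c_Z\Big)+\sum_{z\text{ node}}w_z .$$
\end{corollary}

On a surface, $H_L^{\pm1}=0$ unless the restriction of $\cM$ to a general fibre has a trivial submodule or quotient. Apart from this case, the corollary gives the Newton polygon and all the characteristic polynomials of $\hN^0$ for any holonomic $\cM$, and the isomorphism class of $\hN^0$ for any semisimple algebraic $\cM$. The results of \cite{Ro} and \cite[\S4]{Sa08} quoted above belong to the non resonant case (\S\ref{exp}).

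One would like to have \eqref{F} with no assumption. This is false, and no other expression in the residual modules can replace it.

\begin{proposition}\label{N}
There are two simple holonomic modules of exponential type on a surface, with isomorphic formal completions at all points and isomorphic $(\cE_I,(N_i)_{i\in I})$, such that $H^{\pm1}_L=0$ for both and the Jordan types of $H^0_L$ are $(2,2,2)$ and $(2,2,1,1)$.
\end{proposition}

We point out two limits. When several $H^k_L$ are nonzero, \eqref{F} gives only their weighted sum, and Theorem \ref{A} (2) is needed to separate them. Also, we describe only the localization of $\cH^kf_+\cM$ at the origin.

We use freely the theory of nearby cycles of holonomic modules \cite{MS}. We write $\Psi_f$ for the unipotent nearby cycles functor. It is exact, and commutes with formal completion and with proper direct images. As in \cite{Ro}, the starting point is the resulting isomorphism
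\begin{equation}\label{start}
(H^k_L,N)\simeq(H^k(\Psi_f\cF),N).
\end{equation}
Our method is to compute in the Grothendieck group all the quotients $\Psi_f\cF/N^m$, which retain the Jordan type, and then to compare monodromy filtrations before and after taking cohomology.

Several ideas come from elsewhere. The finiteness of the set of $L$ with $\Psi_f\cF\ne0$ is due to Deligne \cite{De} in the algebraic case; see \cite{Sa13} for analytic surfaces. Theorem \ref{A} (2) extends Steenbrink's description of the limit cohomology \cite{St}. With constant coefficients, \eqref{F} goes back to A'Campo \cite{AC}, Steenbrink \cite{St} and Denef--Loeser \cite{DL}, and the quotients by $\prod(s-N_i)$ occur in Saito's study of regular modules of normal crossing type \cite[\S3]{Sai2}. Lemma \ref{quot} is Beilinson's construction \cite{Be}. Theorem \ref{C} relies on Mochizuki's theory of wild twistor $\cD$-modules \cite{Mo}.

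\section{Direct image of holonomic $\cD$-modules: the analytic case}

In this section we prove Theorems \ref{A} and \ref{B}. We shrink $D$ whenever necessary.

\subsection{Choice of a model}

\begin{lemma}\label{model}
$(1)$ A good meromorphic connection is without slopes, and so are its subquotients.

$(2)$ Any holonomic module $\cF=\cF[1/f]$ becomes without slopes after a sequence of blow-ups of strata of $X_0$.
\end{lemma}

\begin{proof}
Let $F$ be a finitely generated module over the local ring of differential operators logarithmic along a normal crossing divisor, with convergent or formal coefficients. Consider the property
$$(B_i)\qquad b(\theta_i)F\subset x_iF\quad\text{for some }b\neq0.$$
It can be checked on generators, since $\theta_i$ is central modulo $x_i$. It passes to quotients and extensions. It also passes to a submodule $F'$. Indeed, the ring is noetherian and normalized by $x_i$, so the submodules $\{e\in F\mid x_i^ke\in F'\}$ are stationary, and $F'\cap x_i^{k+1}F\subset x_iF'$ for large $k$.

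(1) It suffices to prove $(B_i)$ with the operators logarithmic along the whole polar divisor $Y$. By faithful flatness we may complete. A ramification along $Y$ gives a finite extension of this ring, and the module embeds in its pull-back. By the above, we are reduced to a module of rank one with generator $e=x^ce^\varphi$. The case $\varphi=0$ is clear. Otherwise $\varphi=ux^{-m}$ with $u$ a unit, and $x^m\theta_j\varphi$ is a unit whenever $m_j>0$. If $m_i>0$, the relation $(\theta_i-c_i)e=(\theta_i\varphi)e$ gives $(B_i)$ with $b=1$. If $m_i=0$, choose $j$ with $m_j>0$. Then
$$(\theta_i-c_i)e=\frac{\theta_i\varphi}{\theta_j\varphi}(\theta_j-c_j)e,\qquad \frac{\theta_i\varphi}{\theta_j\varphi}\in x_i\cO .$$
These relations also give the description of $\cE_I$ stated in the introduction.

(2) This is a translation of the following results of Sabbah \cite[2.2.1 and 3.1.1]{Sa87}; see also \cite[\S4]{Wu}. Let $e$ be a germ of section of a holonomic module at a point where $X_0=\{x_1\cdots x_r=0\}$. For $\ell\in\mathbb N^r\setminus\{0\}$, let $V_\ell^k$ be the set of operators of weight $\ge k$, where $x_i$ has weight $\ell_i$ and $\partial_{x_i}$ has weight $-\ell_i$. Then $b_\ell(\sum\ell_i\theta_i)e\in V^1_\ell e$ for some $b_\ell\neq0$. Moreover, there is a rational fan subdividing $\mathbb R_{\ge0}^r$ such that, for any basis $\ell^1,\dots,\ell^r$ of $\mathbb Z^r$ contained in one of its cones,
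$$\bigcap_j\big(V_{\ell^j}^{k_j}e\big)=\Big(\bigcap_jV_{\ell^j}^{k_j}\Big)e\qquad(k\in\mathbb Z^r).$$
In the toric chart $x_i=\prod_jy_j^{\ell^j_i}$, we have $y_j\partial_{y_j}=\sum_i\ell^j_i\theta_i$ and $\bigcap_jV^{k_j}_{\ell^j}\subset y^k\Dl$. Hence $b_{\ell^j}(y_j\partial_{y_j})e\in y_j\Dl e$.

Since $X_0$ is compact, finitely many local generators $e$ suffice, and we can refine their fans simultaneously by blowing up strata. The pull-back of $\cF$ is the union of the $f^{-k}\sum_e\Dl e$, which satisfy all the $(B_j)$.
\end{proof}

On a surface, part (2) is not needed. After point blow-ups $\cF$ is a good connection near the nodes, and elsewhere the condition is the existence of a Bernstein polynomial.

We shall use the following properties of a module without slopes, due to Maisonobe \cite{Mai}; see also \cite[\S2]{Ko}. A section $e$ lies in $V_i^\beta$ if and only if the minimal $b$ with $b(\theta_i)e\in x_i\Dl e$ has all its roots $\geq\beta$. The $\Dl$-modules $\bigcap_iV_i^{\beta_i}$ are coherent. The exact functors $\gr_i^{\beta_i}$ commute with each other. The first property shows that $x_j$ acts bijectively on $V_i^\beta\cF$ for $j\ne i$. Thus $\cE_I$ is localized along $Y^I=\bigcup_{j\notin I}Y_j$.

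\subsection{Computations of nearby cycles}

For a holonomic module $\cF=\cF[1/f]$, put $\cF_m=\cF[s]f^{-s}/(s^m)$.

\begin{lemma}\label{quot}
The largest quotient $Q_m$ of $\cF_m$ supported on $f=0$ is isomorphic to $\Psi_f\cF/N^m$, and $s$ acts on it as $N$.
\end{lemma}

\begin{proof}
The largest quotient supported on $f=0$ is the cokernel of the morphism $\mathrm{can}$ from unipotent nearby cycles to unipotent vanishing cycles. As $\cF_m$ is localized, $\mathrm{var}$ is an isomorphism. So $Q_m$ is the cokernel of $\mathrm{var}\circ\mathrm{can}$, which is $N-s$ acting on $\Psi_f\cF_m=(\Psi_f\cF)[s]/(s^m)$.
\end{proof}

As usual, the notation $Ge^g$ includes the localization along the poles of $g$.

\begin{lemma}\label{twist}
Let $G$ be a regular holonomic module on a manifold with a holomorphic function $f$ and a holomorphic map $g$ to $\PP$. Then $\Psi_f(Ge^g)\simeq(\Psi_fG)e^g$, compatibly with $N$.
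\end{lemma}

\begin{proof}
Put $h=1/g$ near the poles of $g$. It is known that $\Psi_h(G'e^{1/h})=0$ for any regular holonomic $G'$ (cf. \cite{Te}). Indeed, resolution and proper direct image reduce this to a regular connection and a monomial $h$, which is the case $b=1$ in Lemma \ref{model}. As $G'e^g$ is localized, its unipotent vanishing cycles along $h$ are zero too. By exactness the same holds for all its quotients, which are therefore localized along $h=0$. So these quotients are exactly the $Qe^g$, with $Q$ a localized quotient of $G'[1/h]$. Apply this to $G'=G[1/f]_m$ for large $m$, and use Lemma \ref{quot}.
\end{proof}

The main computation is the following one.

\begin{proposition}\label{class}
If $\cF$ is without slopes, then for all $m\geq1$ we have, in the Grothendieck group,
$$[\Psi_f\cF/N^m]=\sum_{\emptyset\ne A\subset I}(-1)^{|I\setminus A|}\Big[\cE_I[s]\Big/\Big(s^m,\prod_{i\in A}(s-N_i)\Big)\Big].$$
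\end{proposition}

\begin{proof}
Let $P$ be holonomic and without slopes. For $A\subset I$, define $F_{I,A}P$ as follows: apply $\gr_i^{-1}$ for $i\in A$ and $\gr^0_i$ for $i\in I\setminus A$, tensor by the conormal bundles of the $Y_i$, $i\in A$, and localize along $Y^I$. This is an exact functor. The $\theta_i$ are nilpotent on $F_{I,A}P$, which thus has a class. Multiplication by $x_A=\prod_{i\in A}x_i$ is a natural map $F_{I,A}\to F_{I,\emptyset}$.

The localization triangles for the $Y_i$ give
$$[P]=\sum_{I\subset J}\big[(R\Gamma_{[Y_I]}P)(*Y^I)\big].$$
Under Kashiwara's equivalence, $R\Gamma_{[Y_i]}P$ is the complex $x_i:\gr_i^{-1}P\to\gr_i^0P$ in degrees $0$ and $1$, with the above twist on the first term. Iterating over $i\in I$, we obtain for $P$ supported on $X_0$
\begin{equation}\label{strata}
[P]=\sum_{I\neq\emptyset}\ \sum_{A\subset I}(-1)^{|I\setminus A|}[F_{I,A}P].
\end{equation}

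We apply this to $P=Q_m$. Let $\cF'$ be the kernel of $\cF_m\to Q_m$. These three modules are without slopes. We make four observations.

(a) We have $F_{I,\emptyset}\cF_m=\cE_I[s]f^{-s}/(s^m)$, and $\theta_i$ acts on it as $a_i(N_i-s)$. Indeed, $V_i^\beta\cF$ is stable under $x_j^{-1}$ for $j\neq i$. Hence $(V_i^\beta\cF)[s]f^{-s}/(s^m)$ is a good $V$-filtration of $\cF_m$, and it has the nilpotency property which characterizes $V_i^\beta\cF_m$.

(b) The map $x_A:F_{I,A}\cF_m\to F_{I,\emptyset}\cF_m$ is bijective. Indeed, $\cF_m$ is localized along $Y_i$, so $x_i:\gr_i^{-1}\cF_m\to\gr_i^0\cF_m$ is bijective, and we may apply the $i$-th functor first.

(c) Locally, $\prod_{i\in A}\partial_{x_i}:F_{I,\emptyset}\cF'\to F_{I,A}\cF'$ is onto. Indeed, $\cF'$ has no nonzero quotient supported on $Y_i$, so $\partial_{x_i}:\gr^0_i\cF'\to\gr_i^{-1}\cF'$ is onto, and we argue as in (b).

(d) $F_{I,\emptyset}Q_m=0$. Indeed, a simple constituent of $Q_m$ is supported on some $Y_j$. It is killed by $\gr_j^0$ if $j\in I$, and by the localization otherwise.

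By (d), $F_{I,\emptyset}\cF'=F_{I,\emptyset}\cF_m$. By (c), the isomorphism (b) sends $F_{I,A}\cF'$ onto the image of $\prod_{i\in A}\theta_i$. Therefore
$$F_{I,A}Q_m\simeq\cE_I[s]f^{-s}\Big/\Big(s^m,\prod_{i\in A}(s-N_i)\Big).$$
The factor $f^{-s}$ does not change the graded pieces of the $s$-adic filtration, so it does not change the class. We conclude by \eqref{strata} and Lemma \ref{quot}.
\end{proof}

\subsection{Proof of Theorem \ref{A} (1)}

We prove that $\Sigma$ is finite and that $\Psi_f\cF=0$ if $\alpha\notin\Sigma$. This suffices by \eqref{start}. As $\Psi_f$ is exact and commutes with proper direct images, we may assume that $\cM$ is a good connection. We work on a ramified covering $X'$ of a small polydisc around $x\in X_0$, on which the $\varphi$ are single valued. We keep the notation $f$ and $Y$ on $X'$. Let $\xi_1,\dots,\xi_n$ be a basis of the vector fields tangent to $Y$ which kill $f$.

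\subsubsection{Finiteness}
Fix $\varphi$. Choose a modification $\pi$ of $X'$, isomorphic outside $Y$, such that $\pi^{-1}Y$ has normal crossings and the $\xi_j\varphi$ become holomorphic maps to $\PP$. Let $O$ be the open set where they are all finite. The critical arcs lift to arcs centered on $O\cap\{f=0\}$.

At a point of this set, take coordinates $z$ adapted to $\pi^{-1}Y$ with $f=z^a$. A field $\sum b_jz_j\partial_{z_j}$ with $b\cdot a=0$ is a holomorphic combination of the $\xi_j$, so it sends $\varphi$ to a holomorphic function. Hence every non holomorphic monomial $z^k$ in the Laurent expansion of $\varphi$ has $k\in\mathbb Q_{<0}\,a$. Thus $\varphi$ is the sum of a holomorphic function and of a polynomial in a root of $1/f$. The conjugacy class of this polynomial is locally constant on $O\cap\{f=0\}$, and it gives the polar parts along the critical arcs. Above a smaller closed polydisc, $O\cap\{f=0\}$ is subanalytic and relatively compact, so it has finitely many connected components. Finitely many such polydiscs cover $X_0$, and $\Sigma$ is finite.

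\subsubsection{Vanishing}
Let $\alpha\notin\Sigma$. Ramifying more, we may assume that $f=\tau^p$ on $X'$. The completion of $\cF_x$ is a direct summand of the completed direct image of a sum of modules $Re^g$, where $R$ is a regular connection with poles on $Y$ and $g=\varphi-\alpha(\zeta\tau)$, $\zeta^p=1$. It is enough to prove that $\Psi_f(Re^g)=0$.

Let $G$ be the direct image of $R$ by the graph of $g$, localized along $Y\times\PP$. It is regular holonomic on $X'\times\PP$. With $y$ the coordinate of $\PP$ and $\mathrm{pr}$ the first projection, $Re^g=\mathrm{pr}_+(Ge^y)$. By Lemma \ref{twist},
$$\Psi_f(Re^g)=\mathrm{pr}_+\big((\Psi_fG)e^y\big).$$

Let $\eta$ be the coordinate dual to $y$. We claim that $\eta=0$ on $\Char\Psi_fG$ above $X'\times\C$. By \cite[\S5]{Gi}, $\Char\Psi_fG$ lies in the closure of $\Char(G|_{f\ne0})+\C\,df$. Outside $f=0$, the function $g$ has no point of indeterminacy. So a point of $\Char\Psi_fG$ with $y$ finite is a limit of covectors
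$$\eta_\nu(dy-dg)+\omega_\nu+c_\nu df$$
at points $(x_\nu,g(x_\nu))$, where $\omega_\nu$ is conormal to the stratum of $Y$ through $x_\nu$. Pairing with $\xi_j$, we see that $\eta_\nu(\xi_j\varphi)(x_\nu)$ is bounded. If $\lim\eta_\nu\neq0$, then $g$ and all the $\xi_j\varphi$ are bounded on the sequence $x_\nu$. The curve selection lemma, in the closure of the graph of $(g,\xi_1\varphi,\dots,\xi_n\varphi)$, gives an arc centered on $f=0$ and not contained in $Y$, along which they are all bounded. Then $\alpha\in\Sigma$, a contradiction. This proves the claim.

By \cite[Prop. 5.4.5]{KS} and the Riemann--Hilbert correspondence, the localization of $\Psi_fG$ along $y=\infty$ is of the form $P\boxtimes\cO_{\PP}(*\infty)$. The de Rham cohomology of $e^y$ on $\PP$ is zero, so $\Psi_f(Re^g)=0$. \qed

\subsection{Proof of Theorem \ref{A} (2)}

Put $B^\beta=\bigcap_iV_i^{\beta a_i}\cF$. This is a discrete exhaustive filtration of $\cF$ by coherent $\Dl$-modules, with $fB^\beta=B^{\beta+1}$ and $B^0/B^{>0}=\cG$. For a $\Dl$-module $B$, set
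$$E^k(B)=R^{k+n}f_*\big(\Omega^\bullet_{X/D}(\log X_0)\otimes B\big)_0.$$
It is a module over $\C\{t\}\langle t\partial_t\rangle$, and $E^k(\cF)=(\cH^kf_+\cF)_0$. We adapt the usual argument for the direct image of a $V$-filtration (cf. \cite{MS}).

The module $E^k(B^\beta)$ is finitely generated. Indeed, $\cF$ has a global good filtration \cite{Ma96}, so near $X_0$ the module $B^\beta$ is generated by a coherent $\cO_X$-submodule. It therefore has a resolution by modules $\Dl\otimes_{\cO_X}K$ with $K$ coherent, for which the assertion follows from Grauert's theorem.

Next, $t\partial_t-\beta$ is nilpotent on $E^k(B^\beta/B^{>\beta})$. Indeed, $B^\beta/B^{>\beta}$ embeds in $\bigoplus_i\gr_i^{\beta a_i}\cF$. So it has a finite filtration each of whose graded pieces is killed by $x_i$ and $\theta_i-\beta a_i$ for some $i$. Along $Y_i$, the logarithmic field $\theta_i/a_i$ is globally defined and lifts $t\partial_t$. On such a piece, the Gauss--Manin operator is the Lie derivative along this field, which is multiplication by $\beta$.

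Let $T$ be the $t$-torsion of $E^k(B^\beta)$, and choose $l$ with $t^lT=0$. Then $T$ is the kernel of $E^k(B^\beta)\to E^k(B^{\beta-l})$, hence a quotient of $E^{k-1}(B^{\beta-l}/B^\beta)$. So it is killed by a polynomial in $t\partial_t$ with roots $<\beta$. On the other hand,
$$T\hookrightarrow E^k(B^\beta)/t^lE^k(B^\beta)\hookrightarrow E^k(B^\beta/B^{\beta+l}),$$
so $T$ is killed by a polynomial with roots $\geq\beta$. Thus $T=0$, and $E^k(B^\beta)$ embeds in $E^k(B^\beta)[1/t]=E^k(\cF)$ for all $k$ and $\beta$.

These submodules have the characteristic properties of the $V$-filtration of $E^k(\cF)$, and the long exact sequences break into short ones. Hence $H^k_L=\gr^0_VE^k(\cF)=E^k(\cG)$, with $N=t\partial_t$. \qed

\subsection{Proof of Theorem \ref{B}}

Let $N$ be a nilpotent endomorphism of an object $P$ of an abelian category, and let $P_b$ be the primitive part of $\gr^W_{b-1}P$. Then
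$$\sum_jq^j[\gr_j^WP]=\sum_b[b]\cdot[P_b],\qquad[P/N^m]=\sum_b\min(b,m)[P_b].$$
Hence $[P_b]=2[P/N^b]-[P/N^{b-1}]-[P/N^{b+1}]$, and $\langle P,N\rangle$ is a linear function of the classes $[P/N^m]$. Proposition \ref{class} therefore gives, with no further assumption,
\begin{equation}\label{rhs}
\text{right-hand side of \eqref{F}}=\langle\Psi_f\cF,N\rangle.
\end{equation}
Moreover, $\sum_{A\subset I}(-1)^{|I\setminus A|}|A|=0$ when $|I|\geq2$. So for large $m$ the proposition reads $[\Psi_f\cF]=\sum_i[\cE_i]$. Together with \eqref{start}, this proves (1).

If $\cF$ is non resonant, the last equality shows that all the constituents of $\Psi_f\cF$ have cohomology in degree $0$ only. On the category of modules with this property, $H^k=0$ for $k\ne0$, the functor $H^0$ is exact, and $\chi_q=\chi=\dim H^0$. An exact functor preserves the monodromy filtration. So $\langle H^0_L,N\rangle=\langle\Psi_f\cF,N\rangle$, which proves (2).

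The invariants in (3) are thus determined by the numbers $\chi(\Psi_f\cF/N^m)$. By Kashiwara's index theorem (cf. \cite[Ch. IX and XI]{KS}), these depend only on the characteristic cycles of the $\Psi_f\cF/N^m$. A characteristic cycle can be computed on the formal completions, and $\Psi_f$ commutes with completion. \qed

\section{The case of surfaces}

\subsection{Proof of Corollary \ref{S}}

Let $S$ be a simple holonomic module on a compact curve $Z$. Then $H^{-1}(S)=\mathrm{Hom}(\cO_Z,S)$, and $H^1(S)$ is dual to $\mathrm{Hom}(S,\cO_Z)$. Both vanish unless $S=\cO_Z$, which gives the first assertion. Since $\chi_q(\cO_Z)=2g_Z-q-q^{-1}$, we have for every holonomic $\cD_Z$-module $P$
$$\chi_q(P)=\chi(P)+(2-q-q^{-1})[P:\cO_Z].$$
The index formula (cf. \cite[Ch. IV]{Ma91}) reads
$$\chi(P)=(2g_Z-2)\operatorname{rk}P+\sum_z\Big(\dim\Phi_zP+\sum_{\kappa>0}(1+\kappa)\operatorname{rk}P_z^\kappa\Big).$$
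Apply this to $P=\gr_j^W\cE_Z$. The general fibre, $\Phi_z$ and the parts of slope $\kappa$ are exact functors, so they commute with $\gr^W_j$. We find that $\langle\cE_Z,N_Z\rangle$ is the term indexed by $Z$ in the corollary. The terms of \eqref{F} with $|I|=2$ add up to $\sum w_z$. \qed

\subsection{Modules of exponential type}\label{exp}

Let $\cM=Ge^y$ on $D\times\PP$, with $G$ regular, and let $L=\rho_+(e^\alpha\tau^c)$ with $\alpha\ne0$. By the projection formula, we may compute $H_L^k$ on the $\tau$-disc $D'$. We use the model $D'\times\PP$ with fibre coordinate $v=y-\alpha(\tau)$, whose special fibre $Z$ is smooth. By Lemma \ref{twist}, $\cE_Z=Pe^v$, where $P=\Psi_\tau(G\tau^{-c})$ is regular. Hence $c_Z=0$, and $m_{Z,\infty}=2r_Z$ cancels $(2g_Z-2)r_Z$. We get
$$\langle H^0_L,N\rangle=\sum_{z\in\C}\langle\Phi_zP,N\rangle .$$
Only the branches $y=y_\ell$ of the singular support with polar part $\alpha$ meet $Z\setminus\{\infty\}$. The sum of the dimensions over $c\in\C/\mathbb Z$ is the sum of their multiplicities in the characteristic cycle, which is the rank formula of \cite{Ro}.

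Assumption $(\ast)$ of \cite{Ro} says that these Puiseux branches meet $Z$ at distinct points. They are then smooth and transversal to $Z$, so $\Phi_z$ commutes with $\Psi_\tau$. The regular part attached to $\alpha$ is then the direct sum of the vanishing cycles of $G$ along these branches, as in \cite[\S4]{Sa08}. These vanishing cycles must be taken with respect to the equations $y-y_\ell(\tau)$. Multiplying an equation by a power of $\tau$ changes their monodromy by a power of the transversal monodromy.

\begin{example}\label{kl}
Here is a check of the terms $w_z$. Let $\mathcal K_r(z)$ be the connection defined by $(z\partial_z)^r-z$. It has one unipotent Jordan block at $0$, and slope $1/r$ at $\infty$. Take $\cM=\mathcal K_r(t/y)e^y$ and $L$ trivial, and blow up the point $t=y=0$. The strict transform $Z$ of the special fibre contributes $[r]$. The exceptional curve $Z'$ carries $\mathcal K_r$ with $N_{Z'}=0$, and contributes $-2r+r+(r+1)=1$. At the node, $U[s]/s(s-N_Z)$ has dimension $2r$, the cokernel of $s$ has dimension $r$, and $s^r\neq0$. Its Jordan type is therefore $[r+1]+r-1$, and
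$$w_z=[r+1]-[r]-1.$$
The total is $[r+1]$, as expected for a Kloosterman connection of rank $r+1$.
\end{example}

\subsection{Proof of Proposition \ref{N}}

Consider the family of curves of genus two $w^2=(y^3-1)^2-t$. Its total space is smooth, and its special fibre consists of two rational curves $Z,Z'$ meeting at three points. Let $X$ be obtained by blowing up the two points of this fibre above $y=\infty$. Then $X_0$ is reduced and has five nodes. The function $g=ty$ is a holomorphic map $X\to\PP$. It vanishes on $Z\cup Z'$ and is a coordinate on each exceptional curve.

For $\mu\in\C^*$, put $(\lambda_1,\lambda_2,\lambda_3)=(1,\mu,\mu^{-1})$. As $X$ retracts on $X_0$, there is a holomorphic connection $\cO_\mu$ of rank one on $X$, trivial on each component of $X_0$, with transition constants $\lambda_j$ at the points of $Z\cap Z'$. Take $\cM=\cO_\mu e^g$ and $L$ trivial. This module is simple. Its completions and its residual modules do not depend on $\mu$, and all the $N_i$ are zero.

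Here $\cG=\cM/t\cM$. The de Rham cohomology of its restriction to $Z$ or $Z'$ is that of $\PP$, and it is zero on the exceptional curves. Normalizing $X_0$ and taking residues at the nodes in Theorem \ref{A} (2), we obtain $H_L^{-1}=\ker d$, $H^1_L=\coker\partial$ and an exact sequence
$$0\to\coker(d:\C^2\to\C^5)\to H^0_L\to\ker(\partial:\C^5\to\C^2)\to0,$$
where
\begin{align*}
d(a,a')&=(a-\lambda_1a',\ a-\lambda_2a',\ a-\lambda_3a',\ a,\ a'),\\
\partial(r_1,\dots,r_5)&=\Big(r_4+\sum_{j\le3}r_j,\ \ r_5-\sum_{j\le3}\lambda_j^{-1}r_j\Big).
\end{align*}
So $H^{\pm1}_L=0$ and $\dim H^0_L=6$. Near each node $\cM$ is the trivial connection, so the Picard--Lefschetz formula applies: up to sign, $N$ is the composite
$$H^0_L\to\ker\partial\subset\C^5\to\coker d\to H^0_L.$$
Thus $N^2=0$, and $N$ has rank $3-\dim\ker\partial d$. The matrix $\partial d$ is a twisted Laplacian of the dual graph:
$$\partial d=\begin{pmatrix}4&-(1+\mu+\mu^{-1})\\-(1+\mu+\mu^{-1})&4\end{pmatrix}.$$
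The rank of $N$ is $3$ for $\mu=1$, and $2$ for $\mu+\mu^{-1}=3$. \qed

\begin{remark}
The direct image of $\cO_\mu[1/t]$ by $(f,g+1/t)$ is a regular holonomic module on $D\times\PP$. So the same jump occurs in the setting of \cite{Ro}, for the exponential factor $1/t$.

The example shows that algebraicity cannot be removed from Theorem \ref{C}. Neither can semisimplicity. Let $\mathcal L(z)$ be the non split unipotent connection of rank two, and take $\cM=\mathcal L(t/y)e^y$ and $L$ trivial. Formula \eqref{F} holds on $D\times\PP$, by Theorem \ref{B} (2). Blowing up $t=y=0$ adds $2(2-[2])$ to its right-hand side for the new component, and $[3]-[2]-1$ for the node (Example \ref{kl}). The sum of these two terms is not zero.
\end{remark}

\section{Direct image of holonomic $\cD$-modules: the algebraic case}

We now prove Theorem \ref{C}. Let $f:\overline X\to C$ be the given morphism of smooth projective varieties. We use the following result of Mochizuki.

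\begin{theorem}[\cite{Mo}]\label{Moc}
Let $\cF'$ be a semisimple algebraic holonomic module on $\overline X$, and let $W$ be the monodromy filtration of $\Psi=\Psi_f\cF'$. Then the $\gr^W_j\Psi$ are semisimple, the spectral sequence
$$H^k(\gr^W_j\Psi)\Longrightarrow H^k(\Psi)$$
degenerates at $E_2$, and the filtration induced on $H^k(\Psi)$ is the monodromy filtration of $N$.
\end{theorem}

Indeed, $\cF'$ underlies a polarizable wild pure twistor $\cD$-module \cite[Th. 19.4.1]{Mo}. Hence so does each $\gr^W_j\Psi$, with weight shifted by $j$. By \cite[Th. 18.1.1]{Mo}, $H^k(\gr_j^W\Psi)$ is pure, with weight shifted by $j+k$. The differentials $d_r$, $r\ge2$, lower the weight, so they vanish. The last assertion is \cite[Prop. 18.3.3]{Mo}, whose argument goes back to Saito \cite[5.3.4]{Sai1}.

\begin{proof}[Proof of Theorem \ref{C}]
We first check that $\cF$ comes from a semisimple algebraic module. Since $t$ is rational, $L$ is an algebraic connection on a Zariski open set $C^\circ\subset C$. It is irreducible, because its formalization at $0$ is. Shrinking $C^\circ$, we may assume that each simple summand of $\cM$ above $C^\circ$ is the minimal extension of an irreducible connection $E$ on a smooth subvariety $T$ which dominates $C$.

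The differential Galois group of $f^*L^\vee|_T$ has finite index in that of $L^\vee$, so this connection is semisimple. By Chevalley's theorem on tensor products, $E\otimes f^*L^\vee|_T$ is semisimple. Tensoring by a non singular connection commutes with minimal extension. Hence $\cM\otimes f^*L^\vee$ is semisimple above $C^\circ$. Its minimal extension $\cF'$ to $\overline X$ is semisimple, and $\cF'[1/f]=\cF$ on $X$. In particular $\Psi_f\cF=\Psi_f\cF'=\Psi$.

We apply Theorem \ref{Moc}. The differential
$$d_1:H^k(\gr_j^W\Psi)\to H^{k+1}(\gr^W_{j-1}\Psi)$$
preserves $j+k$. By \eqref{start}, its cohomology is $\gr_j^WH^k_L$, for the monodromy filtration of $N$ on $H^k_L$. Taking Euler characteristics for each value of $j+k$ gives
$$\sum_k(-q)^k\langle H^k_L,N\rangle=\sum_jq^j\sum_k(-q)^k\dim H^k(\gr_j^W\Psi).$$
As $\gr^W_j\Psi$ is semisimple, the inner sum is $\chi_q(\gr^W_j\Psi)$. The right-hand side is thus $\langle\Psi_f\cF,N\rangle$, and \eqref{rhs} gives \eqref{F}.
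\end{proof}

\end{document}
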